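\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ansatz}[thm]{Ansatz}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}\newcommand{\bA}{\mathbb A}\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cT}{\mathcal T}\newcommand{\cD}{\mathcal D}\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}\newcommand{\cP}{\mathcal P}\newcommand{\fA}{\mathfrak A}
\newcommand{\cEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Sh}{Sh}\DeclareMathOperator{\QCoh}{QCoh}
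\DeclareMathOperator{\Coh}{Coh}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\MF}{MF}\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Cone}{Cone}\DeclareMathOperator{\pr}{pr}
\newcommand{\tors}{\mathrm{tors}}

\title[Mirror symmetry for toric Landau--Ginzburg $A$-models]{Mirror symmetry for toric Landau--Ginzburg $A$-models and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We calculate the branes of Landau--Ginzburg $A$-models with toric Calabi--Yau background, in the form of equivariant microlocal sheaves over the Novikov ring. For the mirror that Abouzaid--Auroux--Katzarkov attach to a complete intersection $H$ in a smooth complete toric variety, the result is the category of perfect complexes on $H$. The degrees and the codimension are arbitrary, and $H$ may be singular. The branes are not required to lie on a skeleton: we prove that every admissible sheaf is isomorphic over the Novikov field to one that does.
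\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nadler \cite{N} identified the microlocal sheaves on a Lagrangian skeleton of the Landau--Ginzburg model $(\C^N,z_1\cdots z_N)$ with the coherent sheaves on a generic hyperplane in $\bP^{N-1}$. He observed that the mirrors of other hypersurfaces in toric varieties are Hamiltonian reductions of this model, and predicted similar results for them. This paper proves such a result for hypersurfaces and complete intersections of all degrees.

Two new difficulties appear. The reduced backgrounds are not exact, so their branes form a category over the Novikov ring. They also have no preferred skeleton, so one must prove that a chosen skeleton sees every brane. We deal with both by calculating the category of \emph{all} microlocal sheaves on $\C^N$, together with its torus symmetry. The result bears on three subjects.

\smallskip
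\emph{(1) Homological mirror symmetry.}
Abouzaid--Auroux--Katzarkov \cite{AAK} constructed a toric Landau--Ginzburg mirror $(Y,W)$ for a complete intersection $H$ in a toric variety, near the tropical limit. Its $A$-branes are expected to be the coherent sheaves on $H$. The closest result is that of Abouzaid--Auroux \cite{AA}. For a hypersurface in an algebraic torus, they embed $\Coh(H)$ in a fiberwise wrapped Fukaya category, and they discuss the extension to complete intersections. Their theorem is an embedding and does not give generation. Cannizzo \cite{Can} has a cohomological embedding for a curve of genus two. The other direction of mirror symmetry, with the hypersurface on the $A$-side, is treated in \cite{GSh}. We obtain an equivalence, with the sheaf-theoretic $A$-model of \cite{N} in place of Floer theory.

\smallskip
\emph{(2) Microlocal sheaves.}
Tamarkin \cite{Tam,Tam2} introduced categories of sheaves that describe non-conic and non-exact Lagrangians; see also \cite{GS,IK}. For the cotangent bundle of a torus, the coherent-constructible correspondence \cite{FLTZ,Kuw} and its extension to all sheaves \cite{Vai,KZ} describe such categories by toric geometry. We give the analogous description for $\C^N$ and its Calabi--Yau reductions, where matrix factorizations replace coherent sheaves. The reading of Nadler's theorem as a statement about factorizations is due to Gammage \cite{Gam}.

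\smallskip
\emph{(3) Categorical symmetry.}
Teleman \cite{Tel} proposed that Hamiltonian reduction by a torus is mirror to taking a fiber over the dual torus. Here this principle becomes a base change of module categories. It is how the coefficients of the equations of $H$ enter the $A$-model.

\subsection{Main result}\label{ss main}
Fix a field $k$ of characteristic zero. Fix vectors $m_1,\dots,m_N\in\Z^n$ spanning $\R^n$, integers $a_1,\dots,a_N$, and scalars $c_1,\dots,c_N\in k^\times$. We impose the Calabi--Yau condition that there is $\delta\in\Z^n$ with $\langle m_i,\delta\rangle=1$ for all $i$. Set
$$
\ell_i(\xi,\tau)=\langle m_i,\xi\rangle+a_i\tau,\qquad
C=\{(\xi,\tau)\in\R^n\times\R\mid \tau\ge0,\ \ell_i\ge0\text{ for all }i\}.
$$
We embed $C$ in $\R^N\times\R$ by $(\ell_1,\dots,\ell_N,\tau)$. For $z\in\C^N$, put $\mu(z)=(|z_1|^2/2,\dots,|z_N|^2/2)$. Define
$$
M=\{z\in\C^N\mid(\mu(z),1)\in C\},\qquad K=\ker\big((S^1)^N\xrightarrow{m}(S^1)^n\big),\qquad Y=M/K .
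$$
If the polyhedron $\Delta=C\cap\{\tau=1\}$ is Delzant, then $Y$ is the toric Calabi--Yau manifold with moment polyhedron $\Delta$, and $c$ is a $B$-field on it. In general we regard $Y$ as a stack. An integral vector $b\in C$ defines the function
$$
z^b=e^{\sqrt{-1}\,\tau(b)t}\prod_iz_i^{\ell_i(b)},\qquad(z,t)\in M\times\R .
$$

All of our fans are simplicial, with a chosen integral generator on each ray. Fix a fan $\Sigma$ subdividing $C\cap\{\tau=0\}$. The superpotential is $W=\sum_bz^b$, summed over the generators of $\Sigma$.

A \emph{model} is a fan $\Pi$ subdividing $C$ whose part in $\{\tau=0\}$ is $\Sigma$. For a generator $b$ of $\Pi$, let $h_b$ be the piecewise linear function on $C$ equal to $1$ at $b$ and $0$ at the other generators. We write $h_b(z)$ for $h_b(\mu(z),1)$. The \emph{skeleton} of $\Pi$ is
$$
L_\Pi=\{(z,t)\in M\times\R\mid z^b\in\R_{>0}\text{ whenever }h_b(z)>0,\text{ for all generators $b$ of }\Pi\}.
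$$
A closed subset $Z\subset M\times\R$ is \emph{admissible} if there is a constant $R$ such that
\begin{equation}\label{eq adm}
z^b\in\R_{>0}\text{ at all points of $Z$ with }h_b(z)>R,\text{ for all generators $b$ of }\Sigma .
\end{equation}
Thus each monomial of $W$ is positive where it dominates, as in Hanlon's monomial admissibility \cite{Han}. The condition does not depend on $\Pi$, and it says nothing over a bounded part of $\Delta$.

Let $\cT(Y)$ be the category of objects of Tamarkin's category of $\C^N$ that are periodic in $t$ and equivariant for $K$ at the level $M$. The precise definition is in Section~\ref{ss red}. An object has a microsupport in $M\times\R$. We write $\cT_Z(Y)$ for the objects with microsupport in $Z$, and call an object admissible if its microsupport is.

Translation through one period of $t$ gives a natural endomorphism $q$ of every object. This is the Novikov parameter. Inverting it on morphisms gives a $k((q))$-linear category $\cT(Y)[q^{-1}]$. Following the definition of wrapped microlocal sheaves in \cite{Nw}, we call $F\in\cT_Z(Y)$ \emph{finite} if the cone $F/q$ is a compact object of $\cT_Z(Y)$.

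\begin{ansatz}\label{ansatz}
The category of branes $\cW(Y,W)$ is the idempotent-complete stable category generated in $\cT(Y)[q^{-1}]$ by the finite objects of the categories $\cT_Z(Y)$. Here $Z$ ranges over all admissible sets that contain a skeleton.
\end{ansatz}

Now let $V$ be a smooth complete toric variety of dimension $d$, with fan $\Sigma_V$ and line bundles $\cL_1,\dots,\cL_r$. Consider sections
$$
f_j=\sum_{i\in I_j}c_i\,q^{a_i}\chi^{\alpha_i}\in\Gamma(V,\cL_j)\otimes k((q)),\qquad I_1\sqcup\dots\sqcup I_r=\{1,\dots,N\}.
$$
The exponents $\alpha_i\in\Z^d$ may repeat. Assume that the monomials of $f_j$ generate $\cL_j$, and that the sum of the Newton polytopes has dimension $d$. Let $H\subset V_{k((q))}$ be the zero locus of the $f_j$, taken in the derived sense if its codimension is less than $r$.

The mirror of \cite{AAK} is given by $n=d+r$ and $m_i=(\alpha_i,\mathbf e_j)$ for $i\in I_j$. The cones of $\Sigma$ are spanned by the vectors $(0,\mathbf e_j)$ and the lifts of the cones of $\Sigma_V$ to the graph of $(\varphi_1,\dots,\varphi_r)$, where $\varphi_j(\xi)=\max_{i\in I_j}-\langle\alpha_i,\xi\rangle$. So, up to signs and coefficients, which play no role in \eqref{eq adm}, the superpotential is theirs:
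$$
W=\sum_{j=1}^r\prod_{i\in I_j}z_i+(\text{one monomial for each ray of }\Sigma_V).
$$

\begin{thm}\label{thm main}
There is a $k((q))$-linear equivalence $\cW(Y,W)\simeq\Perf(H)$. In particular, $\cW(Y,W)\simeq\Coh(H)$ when $H$ is smooth.
\end{thm}

This follows from two results that hold for every $(Y,W)$ as above. Let $X_\Pi$ be the quotient of the smooth toric stack of $\Pi$ by the cocharacter $\delta:\Gm\to\Gm^{n+1}$. Write $q=\chi^{(0,1)}$ and
$$
w_i=q^{a_i}\chi^{m_i},\qquad\check W=c_1w_1+\dots+c_Nw_N .
$$
The $w_i$ are sections of the weight one line bundle $\cN$ on $X_\Pi$. Let $\MF_0(X_\Pi)$ be the ind-complete category of factorizations of $\check W$ supported on $\{q=w_1=\dots=w_N=0\}$.

\begin{thm}\label{thm skel}
For every model $\Pi$ there is an equivalence $\cT_{L_\Pi}(Y)\simeq\MF_0(X_\Pi)$, compatible with $q$ and with refinement of models.
\end{thm}

\begin{thm}\label{thm gen}
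For every model $\Pi$, each admissible object of $\cT(Y)$ is isomorphic in $\cT(Y)[q^{-1}]$ to an object of $\cT_{L_\Pi}(Y)$.
\end{thm}

Theorem~\ref{thm gen} makes no constructibility or finiteness assumption, and the microsupport need not be Legendrian.

\begin{remark}
As in \cite{N}, the Ansatz is our definition of the $A$-model. We do not prove that it agrees with a Fukaya category defined by holomorphic disks in $Y$. In particular, Theorem~\ref{thm main} does not formally imply the theorem of \cite{AA}. The Floer-theoretic counterpart of $\cT(Y)$ should be the gauged theory of \cite{Woo}, which would explain why no mirror map appears.
\end{remark}

\subsection{Sketch of arguments}
The method of \cite{N} is to let sheaves on the torus act on branes by convolution, and then to argue monadically. We use it with a different generator, the real plane $P_2=\R^N\subset\C^N$.

Pairing a sheaf with all rotations of $P_2$ is a Radon transform. In the coordinates $x_i^2$ it becomes a Fourier transform, so it loses no information. Hence the whole Tamarkin category of $\C^N$ consists of modules over one algebra $\fA_2$ in sheaves on the rotation group. This description passes to every reduction. The algebra $\fA_2$ is a tensor power of a filtered algebra in one variable, which we show is rigid. It is therefore the endomorphism algebra of the Koszul factorization $(w^{1/2},w^{1/2})$ of $w$.

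This proves Theorem~\ref{thm skel} when all generators of $\Pi$ are divisible by $2$. A second generator $P_3$, a product of wedges of angle $2\pi/3$, does the same when they are divisible by $3$. On both sides of the mirror, the general case is the intersection of these two.

For Theorem~\ref{thm gen}, we replace the Radon transform of a sheaf by its values on a lattice. Admissibility makes this step harmless at infinity. Elsewhere, the error is killed by a fixed power of $q$.

\subsection{Low-dimensional cases}
For $N=n=1$ and $W=z^r$, there is a skeleton consisting of $r$ rays in $\C$. Theorem~\ref{thm skel} matches it with graded factorizations of the $r$th power of a coordinate. These are representations of the $A_{r-1}$-quiver.

For $V=\bP^{N-1}$ and $f=\chi_1+\dots+\chi_N$, the group $K$ is trivial. There is a model whose skeleton is the Lagrangian of \cite{N}, placed at $t\in2\pi\Z$. We recover the theorem of \cite{N} with scalars extended to $k((q))$.

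For $V=\bP^1$ and $f=1+\chi+q\chi^2$, the background $Y$ is the total space of $\cO_{\bP^1}(-2)$, and $H$ consists of two points. A plane quartic gives a toric threefold $Y$, and a quintic in $\bP^4$ gives a toric fivefold.

\section{Modules and factorizations}

\subsection{Monadicity}
Large categories are $k$-linear presentable stable $\infty$-categories, and all functors are derived. A functor is \emph{continuous} if it preserves colimits. We use the following form of the Barr--Beck theorem \cite[\S4.8.5]{HA}.

\begin{lemma}\label{lem monad}
Let $\mathcal C$ be a module over a symmetric monoidal category $\mathcal A$, and let $P\in\mathcal C$. Suppose the right adjoint $\Psi$ of $A\mapsto A\otimes P$ is continuous, $\mathcal A$-linear and conservative. Then $\Psi$ identifies $\mathcal C$ with $\Mod_{\fA}(\mathcal A)$, where $\fA=\Psi(P)$. This description is preserved by base change in $\mathcal A$.
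\end{lemma}

Our stacks $X$ are quotients of varieties by diagonalizable groups, so $\QCoh(X)$ is rigid. Left adjoints and continuous right adjoints of functors linear over a rigid category are again linear \cite[Ch.~1, \S9]{GR}. They therefore lift to modules over any algebra in that category.

\subsection{Factorizations}
Let $X$ be smooth, with a line bundle $\cN$ and a section $\check W$. We write $\MF(X)$ for the ind-complete category of factorizations $\cE_{-1}\to\cE_0\to\cE_{-1}\otimes\cN$ of $\check W$. Equivalently, it is the coderived category of quasicoherent factorizations \cite{BFK,EP}. It is a module over $\QCoh(X)$, and $\cN$ acts as the shift $[2]$. For locally free factorizations, $\mathcal Hom(\cE,\cE')$ is a periodic complex of vector bundles whose global sections are the morphisms. Its formation commutes with pullback.

The next lemma is a relative form of the generation theorem of \cite{Dyc}.

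\begin{lemma}\label{lem koszul}
Suppose $\check W=\sum_jf_jg_j$, where $f_j$ and $g_j$ are sections of line bundles with product $\cN$. Let $\cK$ be the Koszul factorization $\bigotimes_j(f_j,g_j)$. Then the factorizations supported on $\{f=g=0\}$ form the category $\Mod_{\cEnd(\cK)}(\QCoh(X))$.
\end{lemma}

\begin{proof}
The right adjoint of $A\mapsto A\otimes\cK$ is $\cE\mapsto\cK^\vee\otimes\cE$, which is continuous and linear. If it kills $\cE$, then $\cE\otimes\cEnd(\cK)=0$. But $\cEnd(\cK)$ is the periodic Koszul complex of $(f,g)$. So $\cE=0$ if $\cE$ is supported on $\{f=g=0\}$. Apply Lemma~\ref{lem monad}.
\end{proof}

Let $p\Pi$ be the fan $\Pi$ with every generator multiplied by $p$. Then $X_{p\Pi}$ is the $p$th root stack of $X_\Pi$ along all toric divisors. It carries sections $w_i^{1/p}$, and for $p\ge2$ the factorization
$$
\cK_p=\bigotimes_i\big(w_i^{1/p},\,c_iw_i^{1-1/p}\big).
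$$
We write $\QCoh(X)_\tors$ for the objects supported on $\{q=0\}$. By Lemma~\ref{lem koszul}, $\MF_0(X_{p\Pi})$ is generated by the objects $A\otimes\cK_p$ with $A\in\QCoh(X_{p\Pi})_\tors$.

For $p=1,2,3$, pullback embeds $\MF_0(X_{p\Pi})$ fully faithfully in $\MF_0(X_{6\Pi})$, by the projection formula. Let $\pr_p\to\mathrm{id}$ be the projector onto its image, given by pushforward followed by pullback.

\begin{lemma}\label{lem 23}
We have $\pr_2\pr_3\pr_2\simeq\pr_1$, compatibly with the maps to the identity. In particular,
$$
\MF_0(X_\Pi)=\MF_0(X_{2\Pi})\cap\MF_0(X_{3\Pi}).
$$
\end{lemma}

\begin{proof}
The projectors are exact on quasicoherent sheaves and act termwise on factorizations. A sheaf on $X_{6\Pi}$ is a parabolic sheaf $(\cE_j)$ on $X_\Pi$, with one integer index $j_b$ for each toric divisor \cite{BV}. The projector $\pr_p$ rounds each index down to a multiple of $6/p$. Rounding down to a multiple of $3$, then of $2$, then of $3$ is the same as rounding down to a multiple of $6$.
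\end{proof}

A model $\Pi'$ \emph{refines} $\Pi$ if each cone of $\Pi'$ lies in a cone $\sigma$ of $\Pi$, and its generators are integral combinations of the generators of $\sigma$. There is then a proper map $\pi:X_{\Pi'}\to X_\Pi$, which is an isomorphism over $\{q\ne0\}$.

\begin{lemma}\label{lem refine}
Let $\fA$ be an algebra in $\QCoh(X_\Pi)$. A fixed power of $q$ kills the cone of $\pi^*\pi_*F\to F$ for every $\pi^*\fA$-module $F$.
\end{lemma}

\begin{proof}
This cone is a $\QCoh(X_\Pi)$-linear integral transform of $F$. Its kernel is the cone of the map from the structure sheaf of the derived product $X_{\Pi'}\times_{X_\Pi}X_{\Pi'}$ to that of the diagonal. The stacks are smooth and the diagonal is finite, so the kernel is a bounded coherent complex. It vanishes over $\{q\neq0\}$, so $q$ is nilpotent on it.
\end{proof}

\subsection{A rigid filtered algebra}\label{ss rigid}
Let $\Fil=\QCoh([\bA^1/\Gm])$, with coordinate $w^{1/2}$. An object is a diagram $\dots\to A(j)\to A(j+1)\to\cdots$, with graded pieces $\gr_jA=\Cone(A(j-1)\to A(j))$.

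Consider the complete objects for which $\gr_j$ has cohomology only in degree $-j$. They form the heart of Beilinson's $t$-structure, which is monoidally equivalent to the abelian category of chain complexes \cite[Theorem 5.4]{BMS}. The complex attached to $A$ is $B_j=H^{-j}(\gr_jA)$, with the connecting map $\partial$. An algebra in the heart is thus an ordinary dg algebra $(B,\partial)$.

\begin{lemma}\label{lem rigid}
Let $\fA$ be an algebra in $\Fil$. Suppose that $\bigoplus_jH^*(\fA(j))$ is the Laurent polynomial algebra on a class in $H^{-1}(\fA(1))$. Then $\fA$ lies in the heart. Suppose also that $e\in B_0$ is an idempotent other than $0$ and $1$. Then
$$
B=k\langle e,\eta^{\pm1}\rangle/(e^2-e,\ e\eta+\eta e-\eta),\qquad\partial e=\eta,\quad\partial\eta=0 .
$$
In particular, the pair $(\fA,e)$ is unique up to isomorphism.
\end{lemma}

\begin{proof}
The maps $\fA(j-1)\to\fA(j)$ vanish on cohomology for degree reasons. So $\fA$ is complete and lies in the heart, and $\dim B_j=2$. The long exact sequence shows that the cycles of $B$ form the given Laurent algebra. Hence $1,e$ is a basis of $B_0$, and $\eta=\partial e$ is a nonzero cycle, so it is invertible. It follows that $B=\bigoplus_jB_0\eta^j$. The last relation is the Leibniz rule applied to $e^2=e$.
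\end{proof}

Here is how we will find $e$. Let $\Fil_6$ be the same category with coordinate $w^{1/6}$, and pull $\fA$ back to it. In weight $j$ the pullback is $\fA(\lfloor j/3\rfloor)$. Put $I=\cO/(w^{1/3})$. Then $\fA\otimes I$ equals $\gr_0\fA$ in weight $0$ and vanishes in weight $2$. The endomorphisms of the $\fA$-module $\fA\otimes I$ are the fiber of the map between these two weights. Therefore multiplication is an isomorphism of algebras
\begin{equation}\label{eq end}
B_0\xrightarrow{\ \sim\ }\End_{\fA}(\fA\otimes I).
\end{equation}

The basic example is $\fA=\cEnd(\cK_2)$, where $\cK_2=(w^{1/2},cw^{1/2})$. Here $B$ is the algebra of $2\times2$ matrices over $k[\beta^{\pm1}]$, where $\beta$ is the periodicity $\cN\simeq[2]$. Take $e$ to be the projection onto the term $\cE_0=\cO$. A direct calculation gives
\begin{equation}\label{eq beta}
\beta=-c^{-1}\eta^2 .
\end{equation}
The differential of $\cK_2\otimes I$ is zero. So the summand cut out by $e$ is $\cO/(w^{1/3})$, which is equivalent to $\cK_3=(w^{1/3},cw^{2/3})$.

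\section{Geometry of $(Y,W)$}

\subsection{Preliminaries}
Write $z=x+\sqrt{-1}\,y=(r_ie^{\sqrt{-1}\theta_i})_i$. We give $\C^N\times\R$ the contact form $dt+\sum_i\mu_i\,d\theta_i$. As in \cite[\S3.1]{N}, we identify it with the locus $\{\tau=1\}$ in $T^*(\R^N\times\R)$ by
$$
(z,t)\mapsto\big((x,\,t+\tfrac12x\cdot y),\,(-y,1)\big).
$$
The group $E=\R^N\times\R$, with coordinates $(\theta,s)$, acts by rotating the $z_i$ and translating $t$. Let $\gamma=\R_{\ge0}^N$. Define the symplectic cut map
$$
\kappa:E\times\gamma\to\C^N\times\R,\qquad\kappa(\theta,s;\xi)=\big((\sqrt{2\xi_i}\,e^{\sqrt{-1}\theta_i})_i,\ s\big).
$$
We regard its source as a subset of $\{\tau=1\}\subset T^*E$.

Introduce the groups
$$
T'=\R^N/2\pi\{l\in\Z^N\mid\textstyle\sum l_i=0\},\qquad
G=(\R^n\times\R)/2\pi\{(m,j)\in\Z^n\times\Z\mid\langle m,\delta\rangle=0\}.
$$
The first is the cover of $(S^1)^N$ that appears in \cite[\S4.1]{N}. The formula $(\theta,s)\mapsto(\sum\theta_im_i,\ s+\sum a_i\theta_i)$ defines a surjection
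$$
\varpi:T'\times\R\to G .
$$
Its kernel is an extension of $K$ by $\Z$. It acts on $M\times\R$, and when $Y$ is smooth the quotient is the prequantization circle bundle of $Y$. The transpose of $\varpi$ is our embedding of $C$ in $\R^N\times\R$.

\subsection{Skeleta}
For a model $\Pi$, introduce the closed conic Lagrangian
$$
\Lambda_\Pi=\{(v,\xi)\in G\times C\mid\langle b,v\rangle\in2\pi\Z\text{ whenever }h_b(\xi)>0\}\subset T^*G .
$$
If $h_b(z)>0$, then $z_i\neq0$ for every $i$ with $\ell_i(b)>0$. In that case $z^b$ is nonzero, with argument $\langle b,\varpi(\theta,t)\rangle$. Hence $\kappa^{-1}(L_\Pi)$ is the pullback of $\Lambda_\Pi\cap\{\tau=1\}$.

Two further properties are immediate from the definition. The skeleton $L_{p\Pi}$ is invariant under multiplying the $z_i$ by $p$th roots of unity, and
\begin{equation}\label{eq int}
L_\Pi=L_{2\Pi}\cap L_{3\Pi}.
\end{equation}

Call a generator $b$ \emph{horizontal} if $\tau(b)=0$, and \emph{vertical} otherwise.

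\begin{lemma}\label{lem models}
(1) Models exist, and any two have a common refinement. If $\Pi'$ refines $\Pi$, then $L_\Pi\subset L_{\Pi'}$.

(2) Admissibility does not depend on the model.

(3) If $Z$ is admissible, then $\Pi$ has a refinement for which \eqref{eq adm} holds with $R=0$.
\end{lemma}

\begin{proof}
(1) To extend $\Sigma$, make a stellar subdivision of each face of $C$ not contained in $\{\tau=0\}$, in order of increasing dimension. To refine two models, intersect their cones, triangulate without adding rays, and multiply the vertical generators by a sufficiently divisible integer. The inclusion holds because $z^{b+b'}=z^bz^{b'}$.

(2) For horizontal $b$, the functions $h_b$ of two models are Lipschitz and agree on $\{\tau=0\}$. So their difference is bounded on $\Delta$.

(3) Choose an integer $J>R$, and treat the horizontal generators $b$ one at a time. Subdivide each two-dimensional cone spanned by $b$ and a vertical generator $b'$ at the vector $b'+J\tau(b')b$. Afterwards, every vertical generator adjacent to $b$ satisfies $h_b\ge J\tau$, where $h_b$ is the function of the original model.

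A later subdivision creates a generator adjacent to $b$ only by adding a horizontal vector to a generator already adjacent to $b$. So the inequality persists. In the final fan, $h_b>R\tau$ on the open star of $b$.
\end{proof}

\section{Landau--Ginzburg $A$-model}

\subsection{Microlocal sheaves}\label{ss micro}
We write $\Sh$ for unbounded complexes of sheaves, with no constructibility condition. The theory of \cite{KS} applies to them by \cite{RS}. On an abelian Lie group, $\star$ denotes convolution, and $A(v)$ is the translate of $A$ by $v$.

For a manifold $U$, Tamarkin's category is
$$
\cD(U\times\R)=\{F\in\Sh(U\times\R)\mid F\star k_{[0,\infty)}\simeq F\}.
$$
It is equivalent to the quotient of $\Sh(U\times\R)$ by the sheaves with singular support in $\{\tau\le0\}$. The \emph{microsupport} of $F$ is the part of its singular support in $\{\tau=1\}$. It is empty over an open subset of $U$ only if $F$ vanishes there. The objects with microsupport in a given closed set are stable under limits and colimits.

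We define $\cD(G)$ in the same way, using convolution along the $s$-direction. We set
$$
\cT(\C^N)=\cD(\R^N\times\R),
$$
which is the $N$th tensor power of $\cT(\C)$ over $\cD(\R)$. We will use three standard facts.

\smallskip
(M1) \emph{Estimates.} A covector in the singular support of $F\otimes F'$ is a limit of sums of covectors in the singular supports of $F$ and $F'$, taken at converging base points. The same holds for $\mathcal Hom(F,F')$, with the sign of the first covector reversed \cite[Corollary 6.4.5]{KS}. A covector in the singular support of a $!$- or $*$-pushforward along a vector space is the limit of the projections of covectors upstairs whose fiber components tend to zero \cite{Tam,GS}.

\smallskip
(M2) \emph{Fourier transform.} The kernel $k_{\{t\ge s+c\cdot u\}}$ defines an autoequivalence $\mathfrak F$ of $\cD(\R^d\times\R)$. It acts on microsupports by the Legendre transformation, also in families, and exchanges convolution on $\R^d$ with tensor product \cite{Tam,Gao}.

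\smallskip
(M3) \emph{Cut-off.} Let $\sigma$ be a closed polyhedral cone in the dual of a vector space. Let $e_\sigma$ be the dualizing sheaf of the relative interior of $-\sigma^\vee$, extended by zero. It is an idempotent algebra under convolution. Its modules form the category $\Sh_\sigma$ of sheaves whose singular support has all covectors in $\sigma$ \cite[\S5.2]{KS}. They have continuation maps $A\to A(v)$ for $v\in\sigma^\vee$.

If $A\in\cD(\R^d\times\R)$ has microsupport in $\sigma\subset\{\tau\ge0\}$, then $A\in\Sh_\sigma$; that is, the covectors with $\tau=0$ also lie in $\sigma$. Indeed, it is enough to treat a half-space. Then $\mathfrak F$ turns the hypothesis into a support condition, and turns convolution with $e_\sigma$ into restriction to that closed set.

\subsection{Symmetry}
The next result is the quantization of rotations; see \cite{Tam2,Chiu} and \cite[\S4.1]{N}. We recall the argument, which follows \cite{GKS}.

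\begin{prop}\label{prop rot}
The monoidal category $(\Sh(E),\star)$ acts on $\cT(\C^N)$, through the tensor product of actions on the factors. For $F\in\cT(\C^N)$, the family $\theta\mapsto F(\theta)$ is the unique one that starts at $F$ and whose microsupport satisfies $\xi_\theta=-\mu(z)$. Its microsupport is swept out by rotating that of $F$.
\end{prop}

\begin{proof}
Take $N=1$. The diffeomorphism $(x,t)\mapsto(x,t+cx^2/2)$ gives an autoequivalence $S(c)$ that lifts $(x,y)\mapsto(x,y+cx)$. Its Fourier conjugate $S'(c)$ lifts $(x,y)\mapsto(x-cy,y)$. For $|\theta|<\pi$, rotation by $\theta$ is lifted by
$$
S(\tan\tfrac\theta2)\,S'(\sin\theta)\,S(\tan\tfrac\theta2).
$$
With $\theta$ as a parameter, this is an autoequivalence of families. It takes the equation $\xi_\theta=0$ to $\xi_\theta=-\mu$. By (M3), the solutions of the first equation are the constant families. Hence restriction to a point is an equivalence from solutions of the second equation to $\cT(\C)$. This holds on short intervals, and therefore on all of $\R$. The same is true in the presence of auxiliary variables.

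Apply this to the identity kernel to obtain a family of kernels over $\R$. Its $j$-fold composite and its pullback along the sum map $\R^j\to\R$ both solve the equation in each variable, and they agree at the origin. By the equivalence above they are canonically isomorphic, with all coherences. This defines the action. The $s$-direction acts by translation.
\end{proof}

\subsection{Adjoints to convolution}
For $P\in\cT(\C^N)$, consider
$$
\Phi_P:\cD(E)\to\cT(\C^N),\qquad\Phi_P(A)=A\star P,
$$
and its right adjoint $\Psi_P$. Let $P_2=k_{\{t\ge0\}}$, whose microsupport is $\R^N\times\{0\}$. We abbreviate $\Psi_{P_2}$ to $\Psi_2$. By the uniqueness in Proposition~\ref{prop rot},
\begin{equation}\label{eq parab}
P_2(\theta)=k_{\{t\ge\frac12\sum_i\tan(\theta_i)x_i^2\}}\qquad\text{for }|\theta_i|<\pi/2 .
\end{equation}

\begin{prop}\label{prop radon}
The functor $\Psi_2$ is continuous, conservative and $\Sh(E)$-linear. Hence
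$$
\cT(\C^N)\simeq\Mod_{\fA_2}(\cD(E)),\qquad\fA_2=\Psi_2(P_2).
$$
\end{prop}

\begin{proof}
Use the coordinates $\frac12\tan\theta_i$ on the cube $|\theta_i|<\pi/2$, and put $\mathrm{sq}(x)=(x_1^2,\dots,x_N^2)$. By \eqref{eq parab}, on sheaves extended by zero from the cube we have $\Phi_{P_2}=\mathrm{sq}^*\circ\mathfrak F$. So the restriction of $\Psi_2(F)$ to the cube is $\mathfrak F^{-1}\mathrm{sq}_*F$.

The map $\mathrm{sq}$ is proper with finite fibers, so $\mathrm{sq}_*$ is continuous and conservative. Translates of the cube cover $\R^N$. Thus $\Psi_2$ is continuous and conservative.

An action of $E$ on a category $\mathcal C$ gives an autoequivalence of $\Sh(E)\otimes\mathcal C$, which acts by $v$ on the fiber over $v$. Convolution is this autoequivalence followed by $\Gamma_c\otimes\mathrm{id}$. The functor $\mathrm{id}\otimes\Phi_{P_2}$ intertwines these autoequivalences, and so does its right adjoint. By continuity, that right adjoint is $\mathrm{id}\otimes\Psi_2$. Hence $\Psi_2$ is linear, and Lemma~\ref{lem monad} applies.
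\end{proof}

\begin{prop}\label{prop ss}
Suppose $P$ has microsupport in $\{(z,0)\mid z_i^p\in\R_{\ge0}\text{ for all }i\}$. Let $L\subset\C^N\times\R$ be closed and invariant under multiplying the $z_i$ by $p$th roots of unity.

(1) If $F$ has microsupport in $L$, then $\Psi_P(F)$ has microsupport in $\kappa^{-1}(L)$.

(2) If $A$ has microsupport in $\kappa^{-1}(L)$, then $\Phi_P(A)$ has microsupport in $L$.
\end{prop}

\begin{proof}
Let $\cP$ be the family $(\theta,s)\mapsto P(\theta,s)$ on $E\times\R^N\times\R$. A point of its microsupport is given by $(\theta,s)\in E$ and a point $z$ in the rotation by $\theta$ of the microsupport of $P$. It lies over $(z,s)\in\C^N\times\R$, and its $E$-covector is $-(\mu(z),1)$. Note that $(z,s)$ equals $\kappa(\theta,s;\mu(z))$, up to $p$th roots of unity.

(1) Up to Tamarkin's projector, which does not change microsupports, $\Psi_P(F)$ is the $*$-pushforward to $E$ of $\mathcal Hom(\cP,F)$. Let $(\theta,s;\xi)$ lie in its microsupport. By (M1), there are points $(\theta_j,s_j,z_j)$ of the microsupport of $\cP$ with $(\theta_j,s_j)\to(\theta,s)$ and $\mu(z_j)\to\xi$. Moreover, their images in $\{\tau=1\}\subset T^*(\R^N\times\R)$ have distance tending to zero from the microsupport of $F$.

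Since $\mu$ is proper, we may assume $z_j\to z$. Then $(z,s)\in L$ and $\mu(z)=\xi$. By invariance, $\kappa(\theta,s;\xi)\in L$.

(2) The sheaf $\Phi_P(A)$ is the $!$-pushforward along $E$ of $A\otimes\cP$. Let $(z,t)$ lie in its microsupport. By (M1), there are points $(\theta_j,s_j,z_j)$ as above with $(z_j,s_j)\to(z,t)$. Moreover, the points $(\theta_j,s_j;\mu(z_j))$ have distance tending to zero from $\kappa^{-1}(L)$.

This set is closed and $2\pi\Z^N$-periodic, so we may assume that $\theta_j$ converges modulo $2\pi\Z^N$. Passing to the limit and using invariance gives $(z,t)\in L$.
\end{proof}

Take $L=\C^N\times\R$ in (1) and apply (M3). We find that $\Psi_2$ takes values in modules over $e_\gamma$, where $e_\gamma$ acts in the $\theta$-directions. So $e_\gamma$ acts as the identity on $\cT(\C^N)$, and there are continuation maps $F\to F(\theta)$ for $\theta\in\gamma$.

\subsection{The algebra and the second generator}\label{ss alg}
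The algebra $\fA_2$ is the exterior product of its one-dimensional versions. So let $N=1$ and write $P=P_2$.

By Proposition~\ref{prop ss}, $\fA_2$ has microsupport in $\{s=0\}$. It is therefore the exterior product of $k_{[0,\infty)}$ with a sheaf on $\R_\theta$. That sheaf has singular support in the zero section and the positive conormals to $\pi\Z$. Such sheaves form the category $\Fil$, monoidally, with $\cO(j)$ corresponding to $e_\gamma(j\pi)$. Thus $\fA_2$ is an algebra in $\Fil$, with
$$
\fA_2(j)=\Hom(P(-j\pi),P).
$$

For $c>0$, the region $\{-cx^2\le t<cx^2\}$ has two contractible components. Hence
$$
\Hom(k_{\{t\ge-cx^2\}},k_{\{t\ge cx^2\}})=k,\qquad\Hom(k_{\{t\ge cx^2\}},k_{\{t\ge-cx^2\}})=k[-1].
$$
After a rotation, this says that $\Hom(P,P(\theta))=k$ and $\Hom(P(\theta),P)=k[-1]$ for $0<\theta<\pi$. The object $P(\pi)$ has the same microsupport as $P$, so it is the tensor product of $P$ with a complex. Pairing with $P(\pi/2)$ shows that $P(\pi)\simeq P[1]$. So $\fA_2$ satisfies the first hypothesis of Lemma~\ref{lem rigid}.

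The module $\fA_2\otimes I$ of \eqref{eq end} is the cone of the continuation map $P(-2\pi/3)\to P$. This map is nonzero, because the diagram $\fA_2$ pulled back to $\Fil_6$ is constant in weights $0,1,2$. After rotation by $\pi/3$, the cone is therefore
$$
k_{\{-cx^2\le t<cx^2\}}[1],\qquad c=\tfrac12\tan\tfrac\pi3 .
$$
This is the direct sum of its parts over $x>0$ and $x<0$. Let $P_3$ be the first summand, rotated back. Its microsupport is the union of the rays of angles $0$ and $-2\pi/3$, placed at $t=0$. By \eqref{eq end}, $P_3$ is cut out by a nontrivial idempotent $e\in B_0$.

Lemma~\ref{lem rigid} and the example following it now give the next statement.

\begin{prop}\label{prop alg}
For $N=1$ and any $c\in k^\times$, there is an isomorphism $\fA_2\simeq\cEnd(\cK_2)$ of algebras in $\Fil$. After base change to $\Fil_6$, it takes the modules $P_2$ and $P_3$ to $\cK_2$ and $\cK_3$.
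\end{prop}

For general $N$, let $P_3$ be the exterior product of the one-dimensional objects, and write $\Psi_3=\Psi_{P_3}$.

\begin{corollary}\label{cor p3}
The functor $\Psi_3$ is continuous, conservative and $\Sh(E)$-linear.
\end{corollary}

\begin{proof}
The object $P_3$ is a summand of a finite complex of translates of $P_2$ and continuation maps. So $\Psi_3$ is a summand of a finite complex of translates of $\Psi_2$, and it is continuous. Linearity follows as in Proposition~\ref{prop radon}.

In one variable, $\cK_2$ lies in the subcategory generated by the twists of $\cK_3$, by Lemma~\ref{lem koszul}. Hence $P_2$ lies in the subcategory generated by the translates of $P_3$. So $\Psi_3(F)=0$ implies $\Psi_2(F)=0$, and then $F=0$.
\end{proof}

\subsection{Hamiltonian reduction}\label{ss red}
In the $i$th factor, put $\beta_i=-c_i^{-1}\eta^2$, as in \eqref{eq beta}. This is an invertible central cycle of the dg algebra $B$. Geometrically, it is an isomorphism between rotation of $z_i$ through $2\pi$ and the shift $[2]$. Such an isomorphism is unique up to a scalar, and this scalar is the only place where the $B$-field enters.

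The monomials $\beta^l$ with $\sum l_i=0$ make $\fA_2$ an algebra over the group algebra of $\ker(\R^N\to T')$. Modules over that group algebra in $\Sh(E)$ are sheaves on $T'\times\R$. So by Proposition~\ref{prop radon}, the action on $\cT(\C^N)$ descends to $T'\times\R$. This is the twisted symmetry of \cite[\S4.1]{N}. We define
$$
\cT(Y)=\cT(\C^N)\otimes_{\Sh(T'\times\R)}\Sh(G),
$$
where the base change is along $\varpi_!$.

This is the category of objects equivariant for $\ker\varpi$. The forgetful functor to $\cT(\C^N)$ is induced by $\varpi^!$. It is conservative and preserves limits and colimits, and we use it to define microsupports. The endomorphism $q$ is the continuation map for translation by $2\pi$ in the $s$-direction, a translation that is trivial in $G$.

We keep the names $P_p$, $\Psi_p$ and $\fA_p=\Psi_p(P_p)$ after base change.

\begin{corollary}\label{cor red}
For $p=2,3$, the functor $\Psi_p$ gives an equivalence $\cT(Y)\simeq\Mod_{\fA_p}(\cD(G))$. It takes values in $\Sh_C$. Let $L\subset M\times\R$ be closed and invariant under $\ker\varpi$ and under $p$th roots of unity. Then $F\in\cT_L(Y)$ if and only if $\Psi_p(F)$ has microsupport in $\kappa^{-1}(L)$. The category $\cT_L(Y)$ is generated under colimits by the objects $A\star P_p$, where $A$ has microsupport in $\kappa^{-1}(L)$.
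\end{corollary}

\begin{proof}
The equivalence follows from Lemma~\ref{lem monad}, Proposition~\ref{prop radon} and Corollary~\ref{cor p3}. Both adjoint functors commute with the forgetful functors, so Proposition~\ref{prop ss} applies to them. Part (1) gives the ``only if'' assertion and, with (M3), the assertion about $\Sh_C$. For the rest, write $F$ as the colimit of its bar resolution and apply parts (1) and (2) to each term.
\end{proof}

\section{Mirror symmetry}

\subsection{Coherent and constructible sheaves}
We need the coherent-constructible correspondence \cite{FLTZ,Kuw} in a monoidal form that works one cone at a time, as in \cite{Vai,BH}. We recall the construction, together with a complement for Tamarkin's category.

Let $b$ be a generator of a cone $\sigma$ of $\Pi$. Choose $v_b\in\R^n\times\R$ that pairs to $1$ with $b$ and to $0$ with the other generators of $\sigma$. The \emph{$b$-strips} are the components of $\{\langle b,v\rangle\notin2\pi\Z\}$.

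\begin{prop}\label{prop ccc}
(1) There is a symmetric monoidal equivalence $\QCoh(X_\Pi)\simeq\Sh_{\Lambda_\Pi}(G)$, whose target has unit $e_C$. It takes the line bundle of a character $v$ to $e_C(2\pi v)$, and monomials to continuation maps. Restriction to the chart of $\sigma$ corresponds to convolution with $e_\sigma$. Pullback along a refinement or a root stack corresponds to inclusion.

(2) Let $A\in\cD(G)\cap\Sh_C$, and let $b$ be a generator. Suppose $\langle b,v\rangle\in2\pi\Z$ at every point of the microsupport of $A$ with $h_b>0$. Then for every cone $\sigma\ni b$, the sheaf $A\star e_\sigma$ is constant along $v_b$ on the $b$-strips.

(3) The objects of $\cD(G)$ with microsupport in $\Lambda_\Pi$ correspond to $\QCoh(X_\Pi)_\tors$.
\end{prop}

\begin{proof}
We may work on the universal cover $\R^n\times\R$ of $G$, and with sheaves equivariant for the whole dense torus. The stated version follows by taking modules over the group algebra of $\pi_1(G)$.

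We have $e_\sigma\star e_{\sigma'}\simeq e_{\sigma\cap\sigma'}$. Also, $e_C$ is the finite limit of the $e_\sigma$ for $\sigma\in\Pi$: this is the Fourier--Sato transform of the \v Cech resolution for the closed cover of $C$ by its cones. Hence $\Sh_C$ is the limit of the categories $\Sh_\sigma$.

Suppose $\langle b,v\rangle\in2\pi\Z$ on the singular support of $A$ wherever $h_b>0$. The singular support of $e_\sigma$ satisfies $\langle b,v\rangle=0$ wherever $h_b>0$. By (M1), $A\star e_\sigma$ therefore satisfies the same condition as $A$. The same is true if the condition is imposed only on $\{\tau>0\}$.

(1) It follows that $\Sh_{\Lambda_\Pi}$ is the limit of the corresponding categories for single cones. Let $\sigma$ have $r$ generators. Its category consists of the sheaves pulled back by $(\langle b,\cdot\rangle)_{b\in\sigma}$ from sheaves on $\R^r$ that are constant on the half-open boxes of the lattice $2\pi\Z^r$. This is $\Fil^{\otimes r}=\QCoh([\bA^r/\Gm^r])$, the category of the chart. These identifications are monoidal and compatible with passing to faces. The remaining assertions can be read off in each chart.

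(2) We must show that the singular support of $A\star e_\sigma$ over a $b$-strip annihilates $v_b$. We have just seen this for $\tau>0$. If $b$ is vertical, a covector of $\sigma$ with $\tau=0$ has no $b$-component, so we are done. If $b$ is horizontal, the strip is invariant under translation in $s$. Reparametrize $\langle b,v\rangle$ to identify the strip with a vector space, and apply (M3).

(3) By (M3) and (2), such an object lies in $\Sh_{\Lambda_\Pi}(G)$. For a sheaf with singular support in $\{\tau\ge0\}$, belonging to $\cD(G)$ means that the colimit of its translates in the positive $s$-direction is zero. This says that it vanishes when $q$ is inverted.
\end{proof}

By Proposition~\ref{prop ss}, the algebra $\fA_p$ is built from translates of the unit by $\frac{2\pi}p\Z^N$. Under Proposition~\ref{prop ccc}, it therefore acts as an algebra in $\QCoh(X_{p\Pi})$. It is obtained from its one-dimensional factors by pullback along the sections $w_i^{1/p}$.

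\subsection{Sheaves on a skeleton}

\begin{proof}[Proof of Theorem~\ref{thm skel}]
The skeleton $L_{6\Pi}$ is invariant under square roots of unity. By Corollary~\ref{cor red} and Proposition~\ref{prop ccc},
$$
\cT_{L_{6\Pi}}(Y)\simeq\Mod_{\fA_2}\big(\QCoh(X_{6\Pi})_\tors\big).
$$
Apply Proposition~\ref{prop alg} in the $i$th factor with $c=c_i$. By \eqref{eq beta}, it takes $\beta_i$ to the periodicity of the $i$th factorization. Descending to $T'$ identifies these periodicities with one another, exactly as the tensor product of factorizations does. Hence $\fA_2$ becomes $\cEnd(\cK_2)$. Lemma~\ref{lem koszul} now gives an equivalence
$$
\cT_{L_{6\Pi}}(Y)\simeq\MF_0(X_{6\Pi}),
$$
which is linear over $\QCoh(X_{6\Pi})$. By Proposition~\ref{prop alg}, it takes $A\star P_p$ to $A\otimes\cK_p$ for $p=2,3$ and torsion $A$.

Let $A$ range over $\QCoh(X_{p\Pi})_\tors$. The objects $A\star P_p$ generate $\cT_{L_{p\Pi}}(Y)$, by Corollary~\ref{cor red}. The objects $A\otimes\cK_p$ generate $\MF_0(X_{p\Pi})$, by Lemma~\ref{lem koszul}. So the equivalence matches these two subcategories, for $p=2$ and for $p=3$. By \eqref{eq int} and Lemma~\ref{lem 23}, their intersections are $\cT_{L_\Pi}(Y)$ and $\MF_0(X_\Pi)$.

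Every step is compatible with $q$. For a refinement, inclusion corresponds to pullback by Proposition~\ref{prop ccc}(1).
\end{proof}

\subsection{Generation}
Write $F\approx F'$ if the two objects are isomorphic in $\cT(Y)[q^{-1}]$. This holds whenever there is a map between them whose cone is killed by a power of $q$. The objects killed by a power of $q$ form a thick subcategory.

\begin{prop}\label{prop disc}
Let $p\in\{2,3\}$. Suppose the microsupport of $F\in\cT(Y)$ satisfies \eqref{eq adm} with $R=0$ for the model $\Pi$. Then $F\approx F'$ for some $F'\in\cT_{L_{p\Pi}}(Y)$.
\end{prop}

\begin{proof}
In this proof, generators, strips and the vectors $v_b$ refer to the fan $p\Pi$. Put $A=\Psi_p(F)$. By Corollary~\ref{cor red}, it satisfies the hypothesis of Proposition~\ref{prop ccc}(2) for every horizontal generator.

Let $\iota^*$ be the left adjoint to the inclusion $\Sh_{\Lambda_{p\Pi}}(G)\subset\Sh_C$. It is linear over the rigid category $\QCoh(X_{p\Pi})$, which contains $\fA_p$. So $A\to\iota^*A$ is a map of $\fA_p$-modules, and its target defines an object $F'\in\cT_{L_{p\Pi}}(Y)$. We claim that a power of $q$ kills the fiber of this map, as an $\fA_p$-module.

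The fiber is a finite limit of its convolutions with the $e_\sigma$, and these convolutions commute with $\iota^*$. So we may replace $A$ by $A\star e_\sigma$ and work in $\Sh_\sigma$.

On the universal cover, $\Sh_\sigma$ is the tensor product of one copy of $\Sh_{\R_{\ge0}}(\R)$ for each generator $b$ of $\sigma$. Accordingly, $\iota^*$ is the composite of commuting left adjoints $d_b$. The sheaf $d_bA$ agrees with $A$ on the hypersurfaces $\langle b,v\rangle\in2\pi\Z$. It is constant along $v_b$ on each region $2\pi j\le\langle b,v\rangle<2\pi(j+1)$. Each $d_b$ lifts to modules and commutes with $q$. It therefore suffices to show that a power of $q$ kills the fiber $A_b$ of $A\to d_bA$, for each $b$.

If $b$ is horizontal, then $A_b=0$ by Proposition~\ref{prop ccc}(2).

Suppose $b$ is vertical. The sheaf $A_b$ vanishes where $\langle b,v\rangle\in2\pi\Z$. Filter it by its extensions by zero from the open sets
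$$
\langle b,v\rangle\in(0,2\pi j/3)+2\pi\Z,\qquad j=1,2,3 .
$$
These extensions remain in $\Sh_\sigma$. They are given by continuous right adjoints to inclusions of submodule categories over $\QCoh(X_{p\Pi})$. So this is a filtration by $\fA_p$-modules.

Each of the three graded pieces $Q$ is supported over a closed arc of length $2\pi/3$ in the circle $\R/2\pi\Z$ with coordinate $\langle b,v\rangle$. Convolution with $\fA_p$ preserves this support condition. The translate $Q(\pi v_b)$ is supported over a disjoint arc. By the bar resolution, every map of $\fA_p$-modules $Q\to Q(\pi v_b)$ is zero.

Finally, $\tau(b)\ge1$, so the vector $(0,2\pi)-\pi v_b$ lies in $\sigma^\vee$. Hence $q:Q\to Q$ factors through the continuation map $Q\to Q(\pi v_b)$, and is zero. Thus $q^3$ kills $A_b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm gen}]
Let $F$ be admissible. By Lemma~\ref{lem models}(3), there is a refinement $\Pi'$ of $\Pi$ to which Proposition~\ref{prop disc} applies. So for $p=2,3$, the object $F$ is isomorphic in $\cT(Y)[q^{-1}]$ to an $\fA_p$-module in $\QCoh(X_{p\Pi'})_\tors$. The algebra $\fA_p$ is pulled back from $X_{p\Pi}$. By Lemma~\ref{lem refine}, we get $F\approx F_p$ for some $F_p\in\cT_{L_{p\Pi}}(Y)$.

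Both $F_2$ and $F_3$ lie in $\cT_{L_{6\Pi}}(Y)\simeq\MF_0(X_{6\Pi})$, and $F_2\approx F_3$. The projectors $\pr_2$ and $\pr_3$ commute with $q$. So both counits $\pr_pF_2\to F_2$ become isomorphisms when $q$ is inverted. By Lemma~\ref{lem 23},
$$
F\approx F_2\approx\pr_2\pr_3\pr_2F_2\simeq\pr_1F_2\in\cT_{L_\Pi}(Y).\qedhere
$$
\end{proof}

\begin{corollary}\label{cor fin}
For any model $\Pi$, the category $\cW(Y,W)$ is obtained from the finite objects of $\MF_0(X_\Pi)$ by inverting $q$ and completing under idempotents.
\end{corollary}

\begin{proof}
Let $Z$ be admissible and contain a skeleton $L_{\Pi'}$. Let $F\in\cT_Z(Y)$ be finite. The inclusion $\cT_{L_{\Pi'}}(Y)\subset\cT_Z(Y)$ preserves limits and colimits. So it has a left adjoint $\iota^*$, which preserves compact objects and commutes with $q$. Thus $\iota^*F$ is finite. By Theorem~\ref{thm gen}, the unit $F\to\iota^*F$ becomes an isomorphism when $q$ is inverted.

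Now choose a common refinement $\Pi''$ of $\Pi$ and $\Pi'$. Pullback of factorizations preserves compact objects, so $\iota^*F$ is finite in $\cT_{L_{\Pi''}}(Y)$. Repeat the argument with $L_\Pi\subset L_{\Pi''}$. It shows that $F$ is isomorphic in $\cT(Y)[q^{-1}]$ to a finite object of $\cT_{L_\Pi}(Y)$. Conclude by Theorem~\ref{thm skel}.
\end{proof}

\subsection{Complete intersections}

\begin{proof}[Proof of Theorem~\ref{thm main}]
We first choose a convenient model. Put
$$
\tilde\varphi_j(\xi,\tau)=\max_{i\in I_j}\big(-\langle\alpha_i,\xi\rangle-a_i\tau\big).
$$
Intersect the cones $\sigma\times\R_{\ge0}$, for $\sigma\in\Sigma_V$, with the domains of linearity of the $\tilde\varphi_j$. The monomials of $f_j$ generate $\cL_j$, so $\varphi_j$ is linear on each cone of $\Sigma_V$. Hence the resulting fan restricts to $\Sigma_V$ on $\{\tau=0\}$. Subdivide it to a regular fan without changing $\Sigma_V$.

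This gives a smooth toric variety $\cV$, proper over $\bA^1_q$, which equals $V\times\Gm$ over $\{q\ne0\}$. The function $\tilde\varphi_j$ defines an extension of $\cL_j$ to $\cV$, generated by the terms of $f_j$. Let $\cH\subset\cV$ be the derived zero locus of $f_1,\dots,f_r$.

Lift the fan of $\cV$ to the graph of $(\tilde\varphi_1,\dots,\tilde\varphi_r)$, and adjoin the vectors $(0,\mathbf e_j)$. The result is a model $\Pi$. The stack $X_\Pi$ is the total space of $\bigoplus_j\cL_j^{-1}$ over $\cV$, modulo scaling of the fibers. In terms of the fiber coordinates $\zeta_j$,
$$
\check W=\sum_j\zeta_jf_j,\qquad\{w_1=\dots=w_N=0\}=\{\zeta_1=\dots=\zeta_r=0\}.
$$

We next apply Kn\"orrer periodicity \cite{Isi,Shi}, in the following form. Every factorization is supported on $\{f=0\}$, since $f_j=\partial\check W/\partial\zeta_j$. By Lemma~\ref{lem koszul}, the factorization $\cK=\bigotimes_j(\zeta_j,f_j)$ generates those supported on $\{\zeta=0\}$, as a module over $\QCoh(X_\Pi)$. Powers of $\cN$ act by shifts, so $\cK$ already generates them over $\QCoh(\cV)$.

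The algebra $\cEnd(\cK)$ is generated by contractions $\iota_j$ with $d\iota_j=f_j$ and by dual operators with differential $\zeta_j$. The latter cancel the fiber coordinates. The $\iota_j$ anticommute, and they give a quasi-isomorphism from the Koszul algebra $\cO_{\cH}$ to the pushforward of $\cEnd(\cK)$ to $\cV$. By Lemma~\ref{lem monad},
$$
\MF_0(X_\Pi)\simeq\QCoh(\cH)_\tors .
$$

Completion identifies $\QCoh(\cH)_\tors$ with quasicoherent complexes on the formal completion of $\cH$ along $\{q=0\}$. An object is finite if and only if its reduction modulo $q$ is perfect, that is, if and only if it is a perfect complex on the formal completion. Since $\cH$ is proper over $\bA^1_q$, Grothendieck's existence theorem \cite[\S8.5]{SAG} identifies these objects with $\Perf(\cH_{k[[q]]})$.

Inverting $q$ and completing under idempotents gives $\Perf(H)$, by \cite{TT}. The theorem now follows from Corollary~\ref{cor fin}.
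\end{proof}

\end{document}
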